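# Rigidity of holomorphic maps into products of balls with real analytic conformal factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuan and Zhang studied local holomorphic maps from $\mathbb B^n$, $n\ge2$, into a product of balls that are isometric up to positive Nash algebraic factors on $\mathbb C^n$. They proved that every nonconstant component is totally geodesic. We remove the algebraicity assumption, and we allow the factors to depend on the target point as well as on the source point. We settle their question on target-dependent factors: rigidity holds if the factors are positive and real analytic on the ambient spaces, and fails if this is assumed only on the balls. We also show that the recent componentwise rigidity theorem for bounded symmetric targets does not extend from constant factors to polynomial ones.

## 1. Introduction

Write $\langle z,w\rangle=\sum z_i\bar w_i$, and regard $\partial\bar\partial u$ as the Hermitian form $v\mapsto\sum u_{i\bar j}v_i\bar v_j$. The normalized Bergman metric of the unit ball $\mathbb B^k$ is $g_k=-\partial\bar\partial\log|1-|Z|^2|$, that is,
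$$
g_k(Z;P)=\frac{|P|^2}{1-|Z|^2}+\frac{|\langle P,Z\rangle|^2}{(1-|Z|^2)^2}.
$$
We use this formula also for $|Z|>1$, and we omit the index $k$ when it is clear. Throughout, $n\ge2$, the set $U\subset\mathbb B^n$ is nonempty, open and connected, and
$$
F=(F_1,\dots,F_m):U\to\Omega=\mathbb B^{N_1}\times\dots\times\mathbb B^{N_m}\subset\mathbb C^N
$$
is holomorphic. Points of $\mathbb C^N$ are written $Z=(Z_1,\dots,Z_m)$ with $Z_j\in\mathbb C^{N_j}$. A *Nash* function is a real analytic algebraic function. A map between balls is a *totally geodesic embedding* if it equals $z\mapsto(z,0)$ up to automorphisms.

### Previous results

Consider the equation $\lambda g_n=\sum\lambda_jF_j^*g$ with positive factors. After work of Calabi [Ca], Mok [Mo] and Ng [Ng] on constant factors, Y. Yuan and Y. Zhang [YZ, Theorem 1.1] proved that the nonconstant $F_j$ are totally geodesic whenever $\lambda,\lambda_j$ are positive Nash functions of $z\in\mathbb C^n$. Their proof starts from the algebraicity of $F$. In [YZ, Remark 3.4] they ask about Nash or real analytic factors $\lambda_j$ that are functions on the target balls, and they note that their algebraicity argument does not apply there.

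Later progress concerns constant factors. Xiao [X1] treated products of balls and Lie balls. In 2026, Y. Yuan and X. Zhang [YZ2] and, independently, Xiao [X2] treated arbitrary products of irreducible bounded symmetric domains: every nonconstant component is an isometry up to a constant. Xiao [X2] also allows negative constants under a noncancellation condition, extending work of Cheng, Hao, Yuan and Zhang. These arguments pass to Kähler potentials, which is not possible for variable factors. To my knowledge, [YZ, Theorem 1.1] has remained the best result for variable factors.

### New results

**Theorem A.** *Let $\lambda$ be positive and real analytic on $\mathbb C^n$, and let $\lambda_j$ be positive and real analytic on $\mathbb C^n\times\mathbb C^{N_j}$. Suppose that*
$$
\lambda(z)\,g_n=\sum_{j=1}^m\lambda_j(z,F_j(z))\,F_j^*g\qquad\text{on }U.
$$
*Then each nonconstant $F_j$ extends to a totally geodesic embedding $\mathbb B^n\to\mathbb B^{N_j}$, and*
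$$
\sum_{F_j\ \mathrm{nonconstant}}\lambda_j(z,F_j(z))=\lambda(z)\qquad\text{on }\mathbb B^n.
$$

No algebraicity or growth condition is imposed. The theorem is new even when the factors depend only on $z$. After division by $\lambda$, it is a special case of the next result, in which each factor may depend on the whole map.

**Theorem B.** *Let $\lambda_1,\dots,\lambda_m$ be positive real analytic functions on $\mathbb C^n\times\mathbb C^N$ satisfying one of the following conditions.*

- **(T)** *For every $j$ and $R$, the function $\log\lambda_j$ is bounded on $\{(z,Z):|z|\le R,\ |Z_j|\le R\}$.*
- **(N)** *Every $\lambda_j$ is Nash.*

*Suppose that*
$$
g_n=\sum_{j=1}^m\lambda_j(z,F(z))\,F_j^*g\qquad\text{on }U.\tag{1}
$$
*Then each nonconstant $F_j$ extends to a totally geodesic embedding, and the corresponding factors $\lambda_j(z,F(z))$ add up to $1$ on $\mathbb B^n$.*

Condition (T) is automatic when $\lambda_j$ depends only on $(z,Z_j)$. The assumption $n\ge2$ is necessary by [Mo]. The other hypotheses are sharp in the following sense.

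**Theorem C.** *For every $n\ge2$:*

1. *Theorem A fails for positive $C^\infty$ factors on $\mathbb C^n$. For every $R>1$, it fails for Nash factors on $\mathbb C^n$ that are nonnegative everywhere and positive on $\{|z|<R\}$. It also fails for factors $\lambda_j(Z_j)$ that are only assumed positive and Nash on $\mathbb B^{N_j}$.*
2. *Theorem B fails if neither (T) nor (N) is assumed.*
3. *There are polynomial maps of $\mathbb B^n$ into irreducible bounded symmetric domains that satisfy $\lambda g_n=\sum\lambda_jF_j^*g$, with $\lambda,\lambda_j$ positive polynomials on $\mathbb C^n$, and for which some $F_j^*g$ is not a multiple of $g_n$. Here $g$ is the normalized Bergman metric of the target.*

Thus the question in [YZ, Remark 3.4] has a negative answer as literally posed, and a positive answer when the factors are global, as they are in [YZ, Theorem 1.1]. Part 3 shows that the natural common generalization of [YZ] and [YZ2, X2] is false.

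### Method and tools

We keep the plan of [YZ]: extend $F$ across the sphere, eliminate the nonproper components by continuing them outside the ball, and show that the proper components are linear. Without algebraicity, the first two steps need different proofs.

Section 2 obtains analytic continuation by substituting nilpotent matrices into the metric equation. The substitution is the hereditary functional calculus of operator theory [Ag]. Section 3 crosses the sphere. It uses unit sphere bundles, as in [MN, YZ], and adapts an argument of Diederich and Fornæss [DF]. Sections 4 and 5 control the possibly infinitely many branches outside the ball.

Besides classical function theory, we use the following results.

- **(F1)** A nonconstant holomorphic germ at a point of $\partial\mathbb B^n$, $n\ge2$, that maps $\partial\mathbb B^n$ into $\partial\mathbb B^k$ is rational, is holomorphic near $\overline{\mathbb B^n}$, and maps $\mathbb B^n$ properly into $\mathbb B^k$ [Fo, CS].
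- **(F2)** A proper holomorphic self-map of $\mathbb B^n$, $n\ge2$, is an automorphism [Al].
- **(F3)** A holomorphic map $f:\mathbb B^l\to\mathbb B^k$ satisfies $f^*g_k\le g_l$ (Schwarz–Pick).
- **(F4)** Any intersection of closed analytic sets is analytic, and is locally a finite intersection. Every point of an irreducible analytic set of positive dimension lies on a nonconstant holomorphic disc in that set. Proper holomorphic images of analytic sets are analytic. See [Ch].
- **(F5)** An analytic germ defined by holomorphic algebraic functions is contained in an algebraic set of the same dimension [Tw].

In the proof of Theorem B we discard the constant components and substitute their values into the factors. This preserves (T) and (N). So in Sections 2–6 **every $F_j$ is nonconstant**. We write $B(a,r)$ for a Euclidean ball and $\Delta$ for the unit disc.

## 2. Analytic continuation with a uniform radius

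**Lemma 1.** *Let $O\subset\mathbb C^n\times\mathbb C^N$ be open. Let $H(x;\cdot)$ and $G(x;\cdot)$ be Hermitian forms on $\mathbb C^N$ and $\mathbb C^n$ that depend real analytically on $x\in O$, with $H$ positive definite. For each compact $K\subset O$ there is $r>0$ with the following property. If $f$ is a holomorphic germ at $a$, with $(a,f(a))\in K$ and*
$$
H(z,f(z);df(z)v)=G(z,f(z);v)\qquad(v\in\mathbb C^n),\tag{2}
$$
*then $f$ extends holomorphically to $B(a,r)$, with graph in $O$.*

*Proof.* For $x_0\in K$ and $|v|=1$, expand
$$
H(x_0+x;P)=\sum H^{kl}_{\alpha\beta}\,x^\alpha\bar x^\beta P_k\bar P_l,\qquad G(x_0+x;v)=\sum G_{\alpha\beta}\,x^\alpha\bar x^\beta .
$$
Put $H_{\alpha\beta}=(H^{kl}_{\alpha\beta})_{k,l}$. All matrix norms below are operator norms. By compactness and the Cauchy estimates, there are $c,C,\delta>0$, independent of $x_0$ and $v$, such that the closed polydisc of radius $\delta$ about $x_0$ lies in $O$ and
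$$
H_{00}\ge2c,\qquad\sum_{(\alpha,\beta)\ne(0,0)}\|H_{\alpha\beta}\|\delta^{|\alpha|+|\beta|}\le c,\qquad\sum|G_{\alpha\beta}|\delta^{|\alpha|+|\beta|}\le C.\tag{3}
$$
Set $M=\max(1,\sqrt{C/c})$. Take $x_0=(a,f(a))$ and
$$
x(t)=(tv,\ f(a+tv)-f(a)),\qquad P(t)=df(a+tv)v.
$$
Then (2) gives an identity of power series in $t,\bar t$:
$$
\sum H^{kl}_{\alpha\beta}\,P_k(t)x(t)^\alpha\,\overline{P_l(t)x(t)^\beta}=\sum G_{\alpha\beta}\,x(t)^\alpha\,\overline{x(t)^\beta}.\tag{4}
$$

Let $T$ be a nilpotent matrix. The linear substitution $t^p\bar t^q\mapsto T^p(T^*)^q$ is defined on all formal power series, and it sends $u(t)\overline{w(t)}$ to $u(T)w(T)^*$. Put $X_i=x_i(T)$, and let $R$ be the block row $(P_1(T),\dots,P_N(T))$. Since $x(0)=0$, the $X_i$ are commuting nilpotent matrices. The substitution turns (4) into
$$
R\,\mathcal H\,R^*=\sum G_{\alpha\beta}X^\alpha(X^\beta)^*,\qquad\mathcal H=\sum H_{\alpha\beta}\otimes X^\alpha(X^\beta)^*,
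$$
where the sums are finite. If all $\|X_i\|\le\delta$, then (3) shows that the Hermitian matrix $\mathcal H$ satisfies $\mathcal H\ge c$, and hence $c\|R\|^2\le C$. As $x'=(v,P)$, we have proved
$$
\max_i\|x_i(T)\|\le\delta\quad\Longrightarrow\quad\max_i\|x_i'(T)\|\le M.\tag{5}
$$

Fix $d\ge1$ and let $S$ be the nilpotent Jordan block of size $d+1$, so that $\|S\|=1$. Let $s_0$ be the largest number in $[0,\delta/M]$ such that $\max_i\|x_i(sS)\|\le\delta$ for $0\le s\le s_0$. Since $\frac d{ds}x_i(sS)=Sx_i'(sS)$, (5) gives $\|x_i(s_0S)\|\le Ms_0$. If $s_0<\delta/M$, this bound is smaller than $\delta$, which contradicts maximality. So $s_0=\delta/M$.

Write $x_i(t)=\sum_{d\ge1}c_{i,d}t^d$. The corner entry of $x_i(s_0S)$ is $c_{i,d}s_0^d$. Therefore
$$
|c_{i,d}|\le\delta\,(M/\delta)^d
$$
for every $d$ and every unit vector $v$. Thus the homogeneous expansion of $f$ at $a$ converges uniformly on $B(a,r)$, where $r=\delta/(2M)$. For $|t|<r$ we have $|x_i(t)|\le\delta\sum_{d\ge1}2^{-d}=\delta$, so the graph stays in $O$. ∎

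Equation (2) persists under the extension, by real analyticity.

**Proposition 2.** *Let $D\subset\mathbb C^n$ be a domain and $\Omega\subset\mathbb C^N$ a product of balls. Let $\mu_j$ be positive functions and $G$ a Hermitian form on $\mathbb C^n$, all depending real analytically on $(z,Z)\in D\times\mathbb C^N$. Every holomorphic germ $f$ with values in $\Omega$ that satisfies*
$$
\sum_j\mu_j(z,f(z))\,f_j^*g=G(z,f(z);\cdot)
$$
*continues along every path in $D$, as a solution with values in $\Omega$.*

*Proof.* It suffices to show that a solution germ at $a$ extends to each ball $B(a,R)\Subset D$. Let $R'\le R$ be the largest radius to which it extends with values in $\Omega$.

On $\overline{B(a,R)}\times\overline\Omega$, the form $G$ is bounded and the $\mu_j$ have a positive lower bound. So $f$ is Lipschitz from $B(a,R')$ to $\Omega$ with its complete product metric. The graph of $f$ therefore lies in a compact subset of $D\times\Omega$.

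Apply Lemma 1 with $O=D\times\Omega$ and $H=\sum\mu_jg(Z_j;P_j)$. It extends $f$ to $B(b,r)$ for all $b\in B(a,R')$, with a single $r>0$. These extensions agree on overlaps, because a nonempty intersection of two such balls is convex and contains the midpoint of their centres. Hence $R'=R$. ∎

Take $D=\mathbb B^n$ and $G=g_n$. By the monodromy theorem, our map extends to a holomorphic map $F:\mathbb B^n\to\Omega$ satisfying (1).

## 3. Crossing the sphere

A real-valued real analytic function $\rho$ *polarizes* on a ball $W$ if it is the diagonal restriction of a function $\rho(x,\bar y)$ on $W\times W$ that is holomorphic in $x$ and antiholomorphic in $y$. Then $\rho(y,\bar x)=\overline{\rho(x,\bar y)}$. Every point of the domain of $\rho$ is the centre of such a ball. The next construction is from [DF].

**Lemma 3.** *Suppose that $\rho$ polarizes on $W$. Let $\gamma:C\to W$ be a holomorphic map from a connected complex manifold, with $\rho\circ\gamma=0$. Then $\gamma(C)$ lies in a closed analytic subset of $W$ that is contained in $\{\rho=0\}$ and is defined by equations of the form $\rho(\cdot,\bar y)=0$.*

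*Proof.* For $E\subset W$ put $E^\circ=\{x\in W:\rho(x,\bar y)=0\text{ for all }y\in E\}$. This set is analytic by (F4). Let $E=\gamma(C)$. The function $\rho(\gamma(s),\overline{\gamma(t)})$ vanishes on the diagonal, hence identically, so $E\subset E^\circ$. It follows that $E\subset E^{\circ\circ}\subset E^\circ$. Since $\rho$ vanishes on $E^{\circ\circ}\times E^\circ$, the set $E^{\circ\circ}$ has the required properties. ∎

**Lemma 4.** *Let $\mu_j$ be positive and real analytic on $\mathbb C^N$, and let $c>0$. The set*
$$
\Sigma=\Big\{(Z,P)\in\Omega\times\mathbb C^N:\ P_j\ne0\text{ for all }j,\quad\sum_j\mu_j(Z)\,g(Z_j;P_j)=c\Big\}
$$
*contains no nonconstant holomorphic disc.*

*Proof.* The function
$$
u(Z,P)=|Z|^2+|P|^2+\sum_j\log|P_j|^2
$$
is smooth on $O=\Omega\times\prod_j(\mathbb C^{N_j}\setminus\{0\})$. On $\Sigma$ we have $|P_j|^2\le C(1-|Z_j|^2)$ for a constant $C$. Hence $u$ is bounded above on $\Sigma$. A lower bound for $u$ on a subset of $\Sigma$ gives positive lower bounds there for every $|P_j|$, and thus for every $1-|Z_j|^2$. So the sets $\Sigma\cap\{u\ge b\}$ are compact.

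Suppose that the union $E$ of all nonconstant holomorphic discs in $\Sigma$ is nonempty. Let $M=\sup_Eu$. Choose $x_k\in E$ with $u(x_k)\to M$ and $x_k\to x_*\in\Sigma$. Choose a ball $W=B(x_*,2r)\subset O$ on which the defining function of $\Sigma$ polarizes.

For large $k$, apply Lemma 3 to a small disc in $\Sigma$ through $x_k$. This gives a closed irreducible analytic subset $A_k$ of $W$, of positive dimension, with $x_k\in A_k\subset\Sigma$. By (F4), $A_k\subset E$.

The function $\tilde u(x)=u(x)-\frac12|x-x_*|^2$ is strictly plurisubharmonic, so it has no local maximum on a nonconstant holomorphic disc. Its maximum on the compact set $A_k\cap\overline{B(x_*,r)}$ is therefore attained where $|x-x_*|=r$. Thus $\tilde u(x_k)\le M-r^2/2$ for large $k$. This contradicts $\tilde u(x_k)\to M$. ∎

Let $\Gamma(z)=(z,F(z))$ for $z\in\mathbb B^n$.

**Lemma 5.** *Let $W\subset\mathbb C^n\times\mathbb C^N$ be a ball on which all $\lambda_j$ polarize, and let $C$ be a connected component of $\Gamma^{-1}(W)$. Then $\Gamma(C)$ lies in a closed irreducible analytic subset $Y$ of $W$ of dimension $n$. Under (N), the coordinates of $F$ are algebraic functions.*

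*Proof.* Fix $v\in\mathbb C^n$ with $\partial_vF_j\not\equiv0$ for all $j$. This excludes only finitely many proper linear subspaces. Put
$$
\rho=(1-|z|^2)^2\prod_j(1-|Z_j|^2)^2\cdot\Big(\sum_j\lambda_j(z,Z)\,g(Z_j;P_j)-|P_0|^2g_n(z;v)\Big).
$$
The denominators cancel. So $\rho$ is a Hermitian form in $(P_0,P)\in\mathbb C\times\mathbb C^N$ whose coefficients polarize on $W$. The condition $\rho(x,\bar y)=0$ is therefore well defined for $x,y\in W\times\mathbb P^N$, and the proof of Lemma 3 applies there without change.

By (1), $\rho$ vanishes along
$$
\gamma(z)=\big(z,F(z),[1:\partial_vF(z)]\big),\qquad z\in C.
$$
We obtain a closed analytic set $A\subset W\times\mathbb P^N$ with $\gamma(C)\subset A\subset\{\rho=0\}$.

Choose $a\in C$ with $\partial_vF_j(a)\ne0$ for all $j$. Near $\gamma(a)$, in the chart $P_0=1$, the fibre $A\cap\{z=a\}$ lies in the set $\Sigma$ of Lemma 4, with $\mu_j=\lambda_j(a,\cdot)$ and $c=g_n(a;v)$. So $\gamma(a)$ is isolated in this fibre, and $\dim_{\gamma(a)}A\le n$.

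The connected $n$-dimensional manifold $\gamma(C)$ lies in an irreducible component $V$ of $A$, and therefore $\dim V=n$. The projection $W\times\mathbb P^N\to W$ is proper, so the image $Y$ of $V$ has the required properties.

Under (N), the equations $\rho(\cdot,\bar y)=0$ are given by holomorphic algebraic functions. By (F4) and (F5), the germ of $A$ at $\gamma(a)$ lies in an algebraic set of dimension $n$. Hence each coordinate of $F$ is algebraic over $\mathbb C(z)$. ∎

**Proposition 6.** *The map $F$ extends holomorphically across almost every point of $\partial\mathbb B^n$.*

*Proof.* Cover $\overline{\mathbb B^n}\times\overline\Omega$ by finitely many balls $W$ as in Lemma 5. There are countably many pairs $(W,C)$, and each gives a set $Y$.

Call a point of $Y$ *bad* if it is singular, or if the projection $\pi:Y\to\mathbb C^n$ is not locally biholomorphic there. Since $Y$ is irreducible and contains $\Gamma(C)$, its bad points form a countable union of complex manifolds of dimension at most $n-1$. So the projections of the bad points of all the sets $Y$ form a set of zero $(2n-1)$-dimensional Hausdorff measure.

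Let $\zeta\in\partial\mathbb B^n$ lie outside this set, and suppose that $Z^0=\lim_{s\uparrow1}F(s\zeta)$ exists. By Fatou's theorem, almost every $\zeta$ has both properties. Choose $W$ from the cover with $(\zeta,Z^0)\in W$. For $s$ near $1$, the points $s\zeta$ lie in a single component $C$. The corresponding set $Y$ is closed in $W$, so it contains $(\zeta,Z^0)$, and this point is not bad.

Near that point, $Y$ is thus the graph of a holomorphic map $\tilde F$ on a ball $B(\zeta,\varepsilon)$. For $s$ close to $1$ we have $F=\tilde F$ near $s\zeta$. Hence $F=\tilde F$ on the convex set $B(\zeta,\varepsilon)\cap\mathbb B^n$. ∎

## 4. Rational proper maps outside the ball

Let $f=h/q:\mathbb B^n\to\mathbb B^k$ be a rational proper map as in (F1), written in lowest terms. Then $q$ has no zero on $\overline{\mathbb B^n}$. Polarizing the identity $|h|^2=|q|^2$ on the sphere gives
$$
\langle h(z),h(w)\rangle=q(z)\overline{q(w)}\qquad\text{whenever }\langle z,w\rangle=1.\tag{6}
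$$
Part (a) of the next lemma is known; see [ALN]. Part (b) is what lets us avoid a growth condition in Theorem A.

**Lemma 7.**

(a) *If $|z|>1$ and $q(z)\ne0$, then $|f(z)|>1$.*

(b) *Let $Y$ be an irreducible component of $\{q=0\}$. At every point $a\in Y$ outside a proper algebraic subset of $Y$, the form $f^*g$ extends real analytically to a neighbourhood of $a$ and is negative definite on $T_aY$.*

*Proof.* (a) Take $w=z/|z|^2\in\mathbb B^n$ in (6). Then $\langle f(z),f(w)\rangle=1$ and $|f(w)|<1$.

(b) Since $f$ is in lowest terms, $h$ does not vanish identically on $Y$. Near a point of $Y$ where $h\ne0$, the formula
$$
f^*g=-\partial\bar\partial\log(|h|^2-|q|^2)
$$
gives the extension. Its restriction to the manifold $Y'=Y_{\rm reg}\setminus\{h=0\}$ is minus the pullback of the Fubini–Study metric by $[h]:Y'\to\mathbb P^{k-1}$. It remains to show that $[h]$ has generic rank $n-1$.

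If not, there is a nonconstant holomorphic disc $\gamma$ in $Y'$ along which $h$ is a nonzero multiple of $b=h(\gamma(0))$. By (6), the polynomial $w\mapsto\langle h(w),b\rangle$ vanishes on every hyperplane $\{w:\langle w,\gamma(t)\rangle=1\}$. There are infinitely many such hyperplanes, so this polynomial is zero. But its value at $\gamma(0)$ is $|b|^2\ne0$, a contradiction. ∎

## 5. Every component is proper

By Proposition 6, $F$ extends to a ball $B_0$ centred on the unit sphere. Let $I$ be the set of indices $j$ with $|F_j|\equiv1$ on $B_0\cap\partial\mathbb B^n$, and let $J$ be the set of the other indices. By (F1), for $j\in I$ the map $F_j$ is a rational proper map. Write it as $h_j/q_j$ in lowest terms.

**Proposition 8.** *The set $J$ is empty.*

*Proof.* Suppose that $J\neq\emptyset$. For $j\in J$, the real analytic function $1-|F_j|^2$ is nonnegative and not identically zero on the connected cap $B_0\cap\partial\mathbb B^n$. Replacing $B_0$ by a smaller ball centred at a suitable point of the cap, we may assume that $|F_j|<1$ on $B_0$ for all $j\in J$. Put
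$$
\Pi=\bigcup_{j\in I}\{q_j=0\},\qquad D=\mathbb C^n\setminus(\overline{\mathbb B^n}\cup\Pi).
$$
The set $D$ is connected. Clearing denominators in (1) and using real analyticity on $B_0$, we see that (1) holds on $B_0\cap D$. So $f=(F_j)_{j\in J}$ satisfies
$$
\sum_{j\in J}\lambda_j(z,F_I(z),f(z))\,f_j^*g=g_n-\sum_{j\in I}\lambda_j(z,F_I(z),f(z))\,F_j^*g,\tag{7}
$$
where $F_I=(F_j)_{j\in I}$ is regarded as a fixed rational map.

By Lemma 7(a), the forms $F_j^*g$, $j\in I$, are real analytic on $D$. Thus Proposition 2 applies to (7). A germ of $f$ at a point of $B_0\cap D$ continues along every path in $D$, with values in $\prod_{j\in J}\mathbb B^{N_j}$. We call the resulting germs *branches*. They all satisfy (7). We show that they are constant, which is a contradiction.

**Case (N).** By Lemma 5, each coordinate of $f$ has finitely many branches. Their elementary symmetric functions are bounded holomorphic functions on $D$. These extend across $\Pi$ by Riemann's theorem and across $\overline{\mathbb B^n}$ by Hartogs' theorem. By Liouville's theorem they are constant. Hence $f$ is constant.

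**Case (T).** Now there may be infinitely many branches. Let $\Pi_0$ be the union of the singular locus of $\Pi$ and the exceptional sets of Lemma 7(b) for the maps $F_j$, $j\in I$. It is an algebraic set of dimension at most $n-2$.

*Claim. Each $a\in\Pi\setminus\Pi_0$ has a neighbourhood $V$ such that $\|df\|$ is bounded on $V\cap D$, uniformly over all branches.*

Let $I'=\{j\in I:q_j(a)=0\}$. Choose holomorphic coordinates $w\in\Delta^n$ on a small neighbourhood of $a$, centred at $a$, in which $\Pi=\{w_n=0\}$. Since $n\ge2$, the field $\xi=\partial/\partial w_1$ is tangent to $\Pi$. By Lemma 7, after shrinking and rescaling we have the following on this neighbourhood:

- it is relatively compact in $\mathbb C^n\setminus\overline{\mathbb B^n}$, and $\xi$ is bounded;
- the forms $g_n$ and $F_j^*g$, $j\in I$, are bounded;
- the maps $F_j$, $j\in I\setminus I'$, are bounded;
- $F_j^*g(\xi)\le-c<0$ for $j\in I'$.

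Let $V=\frac12\Delta^n$, and take any branch $f$ at a point $w\in V\cap D$. Below, $\lambda_j$ is evaluated at $(z,F_I(z),f(z))$, where $z$ is the point with coordinates $w$. All bounds are independent of the point and of the branch.

By (T), $\log\lambda_j$ is bounded for every $j\notin I'$. The disc $t\mapsto(w_1+t/2,w_2,\dots,w_n)$, $t\in\Delta$, lies in $D$, and $f$ continues over it by the monodromy theorem. So (F3) gives $f_j^*g(\xi)\le4$ for $j\in J$. Evaluating (7) on $\xi$ yields
$$
c\sum_{j\in I'}\lambda_j\le-\sum_{j\in I'}\lambda_jF_j^*g(\xi)=\sum_{j\in J}\lambda_jf_j^*g(\xi)+\sum_{j\in I\setminus I'}\lambda_jF_j^*g(\xi)-g_n(\xi)\le C.
$$
Thus the factors with $j\in I'$ are bounded as well. The right side of (7) is therefore bounded in *all* directions. On the left side, the $\lambda_j$ have a positive lower bound, and $g$ dominates the Euclidean metric on the ball. This proves the claim.

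Fix $z_0\in D$. The directions $[v]\in\mathbb P^{n-1}$ for which the line $z_0+\mathbb Cv$ misses $\overline{\mathbb B^n}$ form an open set. This set is nonempty, since it contains the directions orthogonal to $z_0$. The directions for which the line meets $\Pi_0$ have measure zero. So the vectors $v$ for which the line misses $\overline{\mathbb B^n}\cup\Pi_0$ span $\mathbb C^n$.

Fix such a vector $v$. Since $z_0\notin\Pi$, the set $E=\{t:z_0+tv\in\Pi\}$ is finite. For $t\in\mathbb C\setminus E$ define
$$
u(t)=\sup\{|df(z_0+tv)v|:\ f\text{ a branch at }z_0+tv\}.
$$
Over a ball in $D$, the branches form a uniformly bounded family of holomorphic maps. Their derivatives are therefore locally bounded and locally equicontinuous. Hence $u$ is continuous and subharmonic on $\mathbb C\setminus E$.

By the claim, $u$ is bounded near $E$, so it extends subharmonically to $\mathbb C$. For large $|t|$, the disc of radius $|t|/2$ about $t$ misses $E$, and the Cauchy estimate gives $u(t)\le2\sqrt m/|t|$. By the maximum principle, $u\equiv0$.

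Thus $df(z_0)v=0$ for a spanning set of vectors $v$. Since $z_0\in D$ was arbitrary, every branch is constant. ∎

## 6. Total geodesy

Every $F_j$ is now a rational proper map, holomorphic near $\overline{\mathbb B^n}$. One could finish with [YZ, Proposition 2.6]. We give a direct argument, which uses the tensor $X_j$ of [YZ] but needs neither normal forms nor Huang's linearity criterion.

By the Hopf lemma, $1-|F_j|^2=(1-|z|^2)\varphi_j$, with $\varphi_j$ positive and real analytic near $\overline{\mathbb B^n}$. The form
$$
X_j=g_n-F_j^*g=\partial\bar\partial\log\varphi_j
$$
is therefore real analytic near $\overline{\mathbb B^n}$. It is semipositive on $\overline{\mathbb B^n}$ by (F3). Writing $\lambda_j$ for $\lambda_j(z,F(z))$, equation (1) becomes
$$
\sum_j\lambda_jX_j=\Big(\sum_j\lambda_j-1\Big)g_n.\tag{8}
$$

Let $\zeta,v$ be orthogonal unit vectors. Since $g_n(s\zeta;v)=(1-s^2)g_n(s\zeta;\zeta)$ for $0<s<1$, (8) gives
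$$
\sum_j\lambda_jX_j(s\zeta;v)=(1-s^2)\sum_j\lambda_jX_j(s\zeta;\zeta).
$$
Letting $s\uparrow1$, we get $X_j(\zeta;v)=0$ for every $j$.

Fix $j$ and write $f,\varphi,X$ for $F_j,\varphi_j,X_j$. By (6), $\langle f(\zeta+tv),f(\zeta)\rangle=1$ for small $t\in\mathbb C$. Hence
$$
|f(\zeta+tv)-f(\zeta)|^2=|f(\zeta+tv)|^2-1=|t|^2\varphi(\zeta+tv).
$$
So $\varphi(\zeta+tv)=|e(t)|^2$, where $e(t)=(f(\zeta+tv)-f(\zeta))/t$ is holomorphic. Consequently
$$
0=X(\zeta;v)=\frac{|e(0)\wedge e'(0)|^2}{|e(0)|^4}.
$$
The holomorphic map $\Psi(z,v)=\partial_vf(z)\wedge\partial_v^2f(z)$ therefore vanishes on
$$
\{(z,v):|z|=1,\ \langle v,z\rangle=0,\ v\ne0\}.
$$
This is a generic real submanifold of $\mathbb C^{2n}$: the $\partial$-differentials of its three real defining functions span the independent forms $\sum\bar z_i\,dz_i$, $\sum\bar v_i\,dz_i$ and $\sum\bar z_i\,dv_i$. A generic submanifold is a uniqueness set for holomorphic functions, so $\Psi\equiv0$.

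It follows that $f$ maps the intersection of $\mathbb B^n$ with each affine complex line into an affine complex line. This property is preserved under composition with automorphisms of the balls.

A proper map of balls has finite fibres, so it is an immersion somewhere. We may thus assume that $f(0)=0$ and that $df(0)$ is injective. Then $f(tv)\in\mathbb C\,df(0)v$ for every $v$, so $f$ takes values in the $n$-dimensional space $df(0)\mathbb C^n$. By (F2), $f$ is a totally geodesic embedding.

Hence all $X_j$ vanish, and (8) gives $\sum\lambda_j=1$. This proves Theorems A and B. ∎

## 7. Sharpness: proof of Theorem C

The Whitney map $\mathcal W(z)=(z_1^2,z_1z_2,\dots,z_1z_n,z_2,\dots,z_n)$ satisfies $1-|\mathcal W|^2=(1-|z|^2)(1+|z_1|^2)$. Thus
$$
g_n=\mathcal W^*g+\frac{|dz_1|^2}{(1+|z_1|^2)^2},\tag{9}
$$
and $\mathcal W$ is not totally geodesic.

### Part 1

For $R>1$ put
$$
F_1=\mathcal W,\qquad F_2=z_1/R,\qquad\ell(s)=\frac{R^2(1-|s|^2)^2}{(1+R^2|s|^2)^2}.
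$$
By (9), $g_n=F_1^*g+\ell(F_2)F_2^*g$. The function $\ell$ is positive and Nash on the target disc. As a function of $z$, the factor $\ell(z_1/R)$ is Nash and nonnegative on $\mathbb C^n$, and it is positive for $|z|<R$. Changing it outside a neighbourhood of $\overline{\mathbb B^n}$ gives a positive $C^\infty$ factor on $\mathbb C^n$. This proves all three assertions.

### Part 2

Compose $\mathcal W$ with an automorphism of $\mathbb B^{2n-1}$ to obtain a map $F_1$ whose first coordinate is $(4z_1^2-1)/(4-z_1^2)$. The curve
$$
S=\{(t,s)\in\mathbb C^2:s(4-t^2)=4t^2-1\}
$$
is a closed submanifold of $\mathbb C^2$, and the coordinate $t$ identifies it with $\mathbb C\setminus\{\pm2\}$.

Let $\eta(t)|dt|^2$ be the metric induced by $g_1$ under a universal covering $\Delta\to\mathbb C\setminus\{\pm2\}$. Let $\phi$ be a branch of the inverse of this covering on $\{|t|<1\}$, and put $F_2(z)=\phi(z_1)$. Then $F_2^*g=\eta(z_1)|dz_1|^2$.

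A real analytic function on a closed real analytic submanifold of Euclidean space extends real analytically to the whole space [Car]. Let $\psi:\mathbb C^2\to\mathbb R$ be such an extension of the function $-\log\big(\eta(t)(1+|t|^2)^2\big)$ on $S$. Put $\lambda_1=1$ and $\lambda_2(z,Z)=e^{\psi(z_1,s)}$, where $s$ is the first coordinate of $Z_1$. These factors are positive and real analytic everywhere, and (9) is exactly (1). Neither component is totally geodesic.

### Part 3

On a type I domain $\{M:\|M\|<1\}$ of matrices, the normalized Bergman metric is $g=-\partial\bar\partial\log\det(1-M^*M)$. Write $x=|z|^2$ and $z\cdot\eta=\sum z_i\eta_i$. Given $a,b\in(0,1)$, put $c=(1-a)(1-b)$. Define a linear map
$$
M(z):\mathbb C^n\oplus\mathbb C^n\to(\mathbb C^n\otimes\mathbb C^n)\oplus\Lambda^2\mathbb C^n\oplus\mathbb C,
$$
depending polynomially on $z$, by
$$
M(z)(\xi,\eta)=\big(\sqrt a\,z\otimes\xi+\sqrt c\,(z\cdot\eta)\,z\otimes z,\ \ \sqrt{1-a}\,z\wedge\xi,\ \ \sqrt b\,z\cdot\eta\big).
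$$
Here $|z\wedge\xi|^2=|z|^2|\xi|^2-|\langle\xi,z\rangle|^2$. For $z\ne0$, decompose orthogonally $\xi=\xi_0z/|z|+\xi'$ and $\eta=\eta_0\bar z/|z|+\eta'$. Then
$$
|M(z)(\xi,\eta)|^2=x|\xi'|^2+x\,|\sqrt a\,\xi_0+\sqrt c\,x\eta_0|^2+bx|\eta_0|^2.
$$
Therefore
$$
\det(1-M^*M)=(1-x)^{n-1}\big[(1-ax)(1-bx)-cx^3\big]=(1-x)^n\big[1-(a+b-1)x+cx^2\big].
$$

For $r\in\{5,9\}$, let $1-a$ and $1-b$ be the roots of $(r^2+1)T^2-(r-1)^2T+1$. These roots are real and positive, and their sum is less than $1$. Call the resulting map $M_r$. Then
$$
\det(1-M_r^*M_r)=\frac{(1-x)^n\varphi_r(x)}{r^2+1},\qquad\varphi_r(x)=(x-r)^2+1.
$$
This determinant has no zero on $\mathbb B^n$, and $M_r(0)=0$. Hence $\|M_r\|<1$ on $\mathbb B^n$.

Also let $M_0(z)=z\otimes z\in\mathbb B^{n^2}$ and $\varphi_0(x)=1+x$. With $k_0=1$ and $k_5=k_9=n$, we have
$$
M_r^*g=k_rg_n-\partial\bar\partial\log\varphi_r(|z|^2)\qquad(r=0,5,9).
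$$
Put $\tau_r=\varphi_r'/\varphi_r$ and $\delta_r=((x-1)\tau_r)'$. The form $\partial\bar\partial\log\varphi_r(|z|^2)$ equals $v\mapsto\tau_r|v|^2+\tau_r'|\langle v,z\rangle|^2$. It follows that
$$
M_r^*g=\big(k_r-(1-x)^2\tau_r'\big)g_n-\delta_r\,|dz|^2.\tag{10}
$$
With $y=x-1$, direct differentiation gives
$$
\varphi_0^2\delta_0=2,\qquad\varphi_5^2\delta_5=-8y^2+68y-136,\qquad\varphi_9^2\delta_9=-16y^2+260y-1040.
$$
Set
$$
\mu_0=(16y^2-198y+656)\,\varphi_0^2,\qquad\mu_5=2\varphi_5^2,\qquad\mu_9=\varphi_9^2.
$$
These polynomials are positive on $\mathbb C^n$, since $198^2<4\cdot16\cdot656$. They satisfy $\sum\mu_r\delta_r=0$. By (10), $\sum\mu_rM_r^*g=\kappa g_n$. The function $\kappa$ is a real polynomial in $x$, because $\varphi_r^2$ divides $\mu_r$. Adding the identity map as a fourth component, we obtain
$$
(1+\kappa+\kappa^2)\,g_n=(1+\kappa^2)\,\mathrm{id}^*g_n+\mu_0M_0^*g+\mu_5M_5^*g+\mu_9M_9^*g.
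$$
All factors are positive polynomials on $\mathbb C^n$. Since $n\ge2$ and $\delta_r\not\equiv0$, equation (10) shows that none of the forms $M_r^*g$ is a multiple of $g_n$. ∎
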